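\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exel and Stacey crossed products: a direct proof]{Exel crossed products are Stacey crossed products:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef and Raeburn proved that every relative Cuntz-Pimsner algebra of an Exel system, and hence every Exel crossed product, is the Stacey crossed product of its core by a corner endomorphism. We give a short proof of their theorem in its full generality. It verifies Stacey's universal property directly, and uses no uniqueness theorem.
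\end{abstract}

\maketitle

\section{Introduction}

In the crossed product of a $C^*$-algebra $A$ by an automorphism $\alpha$, a unitary implements $\alpha$. If $\alpha$ is only an endomorphism, the unitary gives way to an isometry $s$, and one has to decide which relations to impose. Stacey \cite{S} asks that $sas^*=\alpha(a)$. Exel \cite{E} chooses a transfer operator $L$, asks that $sa=\alpha(a)s$ and $s^*as=L(a)$, and adds a relation of Cuntz-Pimsner type. The Cuntz algebras arise in both ways \cite{C,E}.

For unital injective endomorphisms whose transfer operator comes from a faithful conditional expectation, Exel showed that his crossed product is a Stacey crossed product of a larger algebra \cite[Theorem~6.5]{E2}. An Huef and Raeburn extended this to all relative Cuntz-Pimsner algebras of possibly nonunital Exel systems (\cite[Theorem~3.1]{aHR}; see also \cite{aHR2}). They construct an isometry $V$, study conjugation by $V$ on the core through calculations with spanning elements, and obtain a surjection from the Stacey crossed product. Its injectivity comes from a dual-invariant uniqueness theorem, which in turn needs a lemma of \cite{BKR} and an adaptation of a proof in \cite{ALNR}.

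Here we write down the inverse instead. If $x$ has degree one for the gauge action, then $x=(xV^*)V$, and $xV^*$ lies in the core. So a Stacey-covariant representation $(\pi,W)$ of the core has to send $x$ to
\[
\pi(xV^*)W.
\]
Four one-line identities show that this formula gives a covariant representation of the bimodule, and that the resulting homomorphism extends $\pi$. The assertions about the endomorphism follow by counting degrees. Apart from the definitions and elementary facts about multipliers and Hilbert modules, we need only the usual spanning family for the core. We never have to prove that a representation is faithful, and we do not use the dual action on the Stacey crossed product.

Several ingredients have a history. We obtain $V$ from the same net as in \cite{aHR}, where the device is credited to Fowler. The factorisation $x=(xV^*)V$ goes back to Cuntz \cite{C}, and underlies the characterisation of corner skew Laurent polynomial rings in \cite[Lemma~2.4]{AGGP}. Exel used a universal property to map his crossed product into a Stacey crossed product in \cite[Proposition~4.11]{E2}; there the larger algebra is built from a tower of basic constructions, and proving that the map is an isomorphism takes further work. Finally, a relative Cuntz-Pimsner algebra is the crossed product of its core by its first spectral subspace \cite[Theorem~2.18]{MSe} (see also \cite[\S2]{Pim}). That result would give another route to the theorem, by way of the structure theory for circle actions in \cite{AEE}. We use none of these results.

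The identities are in \S\ref{sec:stacey} and the theorem is in \S\ref{sec:main}. In \S\ref{sec:exel} we specialise to Exel crossed products, and in \S\ref{sec:converse} we treat the converse theorem of \cite{aHR} by the same method.

\section{Stacey crossed products}\label{sec:stacey}

We write $\overline{\pi}$ for the extension of a nondegenerate homomorphism $\pi$ to multiplier algebras. An endomorphism $\beta$ of a $C^*$-algebra $C$ is \emph{extendible} if it is the restriction of a strictly continuous endomorphism $\overline\beta$ of $M(C)$.

Let $\pi:C\to B$ be a nondegenerate homomorphism and $W\in M(B)$ an isometry. The pair $(\pi,W)$ is \emph{Stacey covariant} for $(C,\beta)$ if $W\pi(c)W^*=\pi(\beta(c))$ for all $c\in C$, and then we also have
\begin{equation}\label{eq:cov}
W\pi(c)=\pi(\beta(c))W\quad\text{and}\quad W^*\pi(\beta(c))W=\pi(c).
\end{equation}
The crossed product $C\times_\beta\N$ of \cite{S} is generated by a Stacey-covariant pair $(i_C,v)$ which is universal: for each such $(\pi,W)$ there is a unique nondegenerate homomorphism $\pi\times W$ carrying $(i_C,v)$ to $(\pi,W)$. As usual, any other pair $(\iota,V)$ with this universal property gives an isomorphism $\iota\times V$, whose inverse is the homomorphism carrying $(\iota,V)$ to $(i_C,v)$.

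\begin{lemma}\label{lem:key}
Let $\gamma$ be an action of $\T$ on a $C^*$-algebra $D$ whose fixed-point algebra $C$ contains an approximate identity for $D$, and put $D_1=\{x\in D:\gamma_z(x)=zx\text{ for all }z\}$. Let $V\in M(D)$ be an isometry with $\overline{\gamma_z}(V)=zV$ for all $z$.
\begin{enumerate}
\item The formula $\beta(c)=VcV^*$ defines an injective extendible endomorphism of $C$, with $\overline\beta(1)=VV^*$ and $\beta(C)=VV^*CVV^*$.
\item Let $(\pi,W)$ be Stacey covariant for $(C,\beta)$, and define $\pi_1(x)=\pi(xV^*)W$ for $x\in D_1$. Then for $x,y\in D_1$ and $c\in C$ we have
\begin{gather}
\pi(c)\pi_1(x)=\pi_1(cx),\qquad \pi_1(x)\pi(c)=\pi_1(xc),\qquad \pi_1(x)^*\pi_1(y)=\pi(x^*y),\label{eq:rep}\\
\pi_1(x)\pi(c)\pi_1(y)^*=\pi(xcy^*).\label{eq:sandwich}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $VCV^*$ and $V^*CV$ are fixed pointwise by $\gamma$, and so lie in $C$. Hence $\beta$ is an endomorphism of $C$ with left inverse $c\mapsto V^*cV$, and
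\[
\beta(C)\subset VV^*CVV^*=\beta(V^*CV)\subset\beta(C).
\]
Since $C$ contains an approximate identity for $D$, we may identify $M(C)$ with $\{t\in M(D):tC\cup Ct\subset C\}$. This is the set of multipliers fixed by every $\overline{\gamma_z}$, because $tC\subset C$ forces $(\overline{\gamma_z}(t)-t)C=0$. So $\overline\beta(t)=VtV^*$ extends $\beta$ to $M(C)$. For $c\in C$ the element $h=(V^*cc^*V)^{1/2}$ is in $C$, and the $C^*$-identity gives $\|\overline\beta(t)c\|=\|th\|$ and $\|c^*\overline\beta(t)\|=\|ht\|$. Thus $\overline\beta$ is strictly continuous.

(b) The definition of $\pi_1$ makes sense because $xV^*\in C$, and the first identity is immediate. Covariance, \eqref{eq:cov} and $V^*V=1$ give the other three:
\begin{align*}
\pi_1(x)\pi(c)&=\pi(xV^*)\pi(VcV^*)W=\pi(xcV^*)W,\\
\pi_1(x)^*\pi_1(y)&=W^*\pi(Vx^*yV^*)W=\pi(x^*y),\\
\pi_1(x)\pi(c)\pi_1(y)^*&=\pi(xV^*)\pi(VcV^*)\pi(Vy^*)=\pi(xcy^*).\qedhere
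\end{align*}
\end{proof}

\section{Relative Cuntz-Pimsner algebras of Exel systems}\label{sec:main}

We keep the conventions of \cite{BRV,aHR}. An \emph{Exel system} $(A,\alpha,L)$ consists of a $C^*$-algebra $A$, an extendible endomorphism $\alpha$, and a positive linear map $L:A\to A$ with a unital positive linear extension $\overline L$ to $M(A)$ such that $L(\alpha(a)t)=a\overline L(t)$ for $a\in A$ and $t\in M(A)$. Taking $t=1$ shows that $L\circ\alpha=\id$. The associated right-Hilbert bimodule $M_L$ comes with a linear map $q:A\to M_L$ of dense range such that
\[
a\cdot q(b)=q(ab),\qquad q(b)\cdot a=q(b\alpha(a)),\qquad \langle q(a),q(b)\rangle=L(a^*b).
\]
The map $q$ is bounded because $L$ is. We write $\phi(a)$ for the operator $m\mapsto a\cdot m$.

A \emph{representation} of $M_L$ in $B$ is a pair $(\psi,\rho)$, with $\psi:M_L\to B$ linear and $\rho:A\to B$ a homomorphism, such that
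\[
\rho(a)\psi(m)=\psi(a\cdot m),\qquad\psi(m)\rho(a)=\psi(m\cdot a),\qquad\psi(m)^*\psi(n)=\rho(\langle m,n\rangle).
\]
It determines a homomorphism $(\psi,\rho)^{(1)}:\K(M_L)\to B$ which takes the rank-one operator $\Theta_{m,n}$ to $\psi(m)\psi(n)^*$. Given an ideal $J\subset\phi^{-1}(\K(M_L))$, we call $(\psi,\rho)$ \emph{coisometric on $J$} if $(\psi,\rho)^{(1)}(\phi(a))=\rho(a)$ for all $a\in J$. The relative Cuntz-Pimsner algebra $\OO(J,M_L)$ is generated by a representation $(k_M,k_A)$ which is universal among those coisometric on $J$ (see \cite{MS} and \cite[\S1]{FMR}).

The gauge action $\gamma$ of $\T$ fixes each $k_A(a)$ and multiplies each $k_M(m)$ by $z$. Its fixed-point algebra is the \emph{core} $C_J$. Put $k_M^{\otimes i}(m_1\otimes_A\cdots\otimes_A m_i)=k_M(m_1)\cdots k_M(m_i)$, with $M_L^{\otimes0}=A$ and $k_M^{\otimes 0}=k_A$. The elements $k_M^{\otimes i}(m)k_M^{\otimes j}(n)^*$ span a dense subspace of $\OO(J,M_L)$ \cite[Lemma~2.4]{FR}, and averaging over $\gamma$ kills those with $i\neq j$. Thus
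\begin{equation}\label{eq:core}
C_J=\clsp\{k_M^{\otimes i}(m)k_M^{\otimes i}(n)^*:i\geq0,\ m,n\in M_L^{\otimes i}\}.
\end{equation}

The following is \cite[Theorem~3.1]{aHR}.

\begin{thm}[an Huef and Raeburn]\label{thm:main}
Let $(A,\alpha,L)$ be an Exel system and let $J\subset\phi^{-1}(\K(M_L))$ be an ideal of $A$.
\begin{enumerate}
\item Exactly one isometry $V\in M(\OO(J,M_L))$ satisfies $k_A(a)V=k_M(q(a))$ for all $a\in A$.
\item The map $\alpha':c\mapsto VcV^*$ is an injective extendible endomorphism of $C_J$, with $\overline{\alpha'}(1)=VV^*$ and $\alpha'(C_J)=\overline{\alpha'}(1)C_J\overline{\alpha'}(1)$. For $a,b\in A$ and $m,n\in M_L^{\otimes i}$, it sends $k_M^{\otimes i}(a\cdot m)k_M^{\otimes i}(b\cdot n)^*$ to
\[
k_M^{\otimes(i+1)}(q(\alpha(a))\otimes_Am)\,k_M^{\otimes(i+1)}(q(\alpha(b))\otimes_An)^*.
\]
\item The pair $(\id,V)$ is Stacey covariant for $(C_J,\alpha')$, and $\id\times V:C_J\times_{\alpha'}\N\to\OO(J,M_L)$ is an isomorphism.
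\end{enumerate}
\end{thm}

\begin{proof}
Write $D=\OO(J,M_L)$, and let $\{e_\lambda\}$ be an approximate identity for $A$.

(a) For $m\in M_L$ we have $m\cdot e_\lambda\to m$, as in any Hilbert module, and $e_\lambda\cdot m\to m$, because this holds on $q(A)$. Since $k_A(A)\cup k_M(M_L)$ generates $D$, it follows that $\{k_A(e_\lambda)\}\subset C_J$ is an approximate identity for $D$. The bounded net $v_\lambda=k_M(q(e_\lambda))$ satisfies
\[
k_A(a)v_\lambda=k_M(q(ae_\lambda))\quad\text{and}\quad v_\lambda k_A(a)=k_M(q(e_\lambda\alpha(a))),
\]
and both right-hand sides converge in norm. As $Dk_A(A)$ and $k_A(A)D$ are dense in $D$, the net converges strictly to some $V\in M(D)$, and
\begin{equation}\label{eq:V}
k_A(a)V=k_M(q(a)),\qquad Vk_A(a)=k_M(q(\alpha(a))).
\end{equation}
Because $k_A$ is nondegenerate, the first equation determines $V$. The second gives
\[
k_A(a)^*V^*Vk_A(b)=k_A(L(\alpha(a^*b)))=k_A(a)^*k_A(b),
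\]
so $V^*V=1$.

(b) We have $\gamma_z(v_\lambda)=zv_\lambda$, and hence $\overline{\gamma_z}(V)=zV$. So Lemma~\ref{lem:key}(a) gives everything except the formula, which holds because, by \eqref{eq:V},
\[
Vk_M^{\otimes i}(a\cdot m)=k_M(q(\alpha(a)))k_M^{\otimes i}(m)=k_M^{\otimes(i+1)}(q(\alpha(a))\otimes_Am).
\]

(c) The pair $(\id,V)$ is covariant by the definition of $\alpha'$, and we show that it is universal. Let $(\pi,W)$ be Stacey covariant for $(C_J,\alpha')$ in $B$, take $\pi_1$ from Lemma~\ref{lem:key}(b), and set
\[
\psi=\pi_1\circ k_M,\qquad\rho=\pi\circ k_A.
\]
Then $\rho$ is nondegenerate, and \eqref{eq:rep} shows that $(\psi,\rho)$ is a representation of $M_L$. Taking $c=k_A(e_\lambda)$ in \eqref{eq:sandwich} and passing to the limit gives $\psi(m)\psi(n)^*=\pi(k_M(m)k_M(n)^*)$. Hence $(\psi,\rho)^{(1)}=\pi\circ(k_M,k_A)^{(1)}$, and $(\psi,\rho)$ is coisometric on $J$ because $(k_M,k_A)$ is. So there is a homomorphism $\Pi:D\to B$ with $\Pi\circ k_M=\psi$ and $\Pi\circ k_A=\rho$, and it is nondegenerate because $\rho$ is.

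The maps $\Pi$ and $\pi$ agree on $k_A(A)$. If they agree at $c\in C_J$, then \eqref{eq:sandwich} gives
\[
\Pi(k_M(m)ck_M(n)^*)=\psi(m)\pi(c)\psi(n)^*=\pi(k_M(m)ck_M(n)^*).
\]
By induction on $i$ they agree on the spanning elements in \eqref{eq:core}, and so $\Pi|_{C_J}=\pi$. Next, $Vk_A(a)$ lies in $k_M(M_L)$ by \eqref{eq:V}, and $\Pi=\pi_1$ on $k_M(M_L)$. Thus
\[
\overline\Pi(V)\rho(a)=\pi_1(Vk_A(a))=\pi(Vk_A(a)V^*)W=W\rho(a),
\]
and $\overline\Pi(V)=W$. So $\Pi$ carries $(\id,V)$ to $(\pi,W)$. It is the only homomorphism that does so, since $k_A(A)\cup k_A(A)V$ generates $D$. Therefore $(\id,V)$ is universal, and $\id\times V$ is an isomorphism.
\end{proof}

\begin{remark}
The proof uses neither $\overline\alpha$ nor $\overline L$, except to know that $L\circ\alpha=\id$. So the theorem holds for any endomorphism $\alpha$ and positive linear map $L$ such that $L(\alpha(a)b)=aL(b)$ and $L\circ\alpha=\id$. Systems without extendibility hypotheses are studied in \cite{K}.
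\end{remark}

\section{Exel crossed products}\label{sec:exel}

Let $(j,t)$ be the canonical pair generating Exel's crossed product $A\rtimes_{\alpha,L}\N$, and let $\hat\alpha$ be the dual action, which fixes $j(A)$ and multiplies $t$ by $z$. Put
\[
K_\alpha=\overline{A\alpha(A)A}\cap\phi^{-1}(\K(M_L)).
\]
By \cite[Theorem~4.1]{BRV} we may identify $A\rtimes_{\alpha,L}\N$ with $\OO(K_\alpha,M_L)$ in such a way that $k_A(a)=j(a)$ and $k_M(q(a))=j(a)t$. We then recover \cite[Corollary~4.1]{aHR}.

\begin{cor}
Let $(A,\alpha,L)$ be an Exel system and put $C=(A\rtimes_{\alpha,L}\N)^{\hat\alpha}$. Then $\beta:c\mapsto tct^*$ is an injective extendible endomorphism of $C$ with $\overline\beta(1)=tt^*$ and range $tt^*Ctt^*$, and
\[
\beta(j(a)t^it^{*i}j(b))=j(\alpha(a))t^{i+1}t^{*(i+1)}j(\alpha(b)).
\]
The pair $(\id,t)$ is Stacey covariant, and $\id\times t:C\times_\beta\N\to A\rtimes_{\alpha,L}\N$ is an isomorphism.
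\end{cor}

\begin{proof}
Under the identification we have $\hat\alpha=\gamma$, and $t=V$ because $k_A$ is nondegenerate. So Theorem~\ref{thm:main} applies with $J=K_\alpha$. The formula holds because $tj(a)=j(\alpha(a))t$, by \eqref{eq:V}.
\end{proof}

\section{Stacey crossed products as Exel crossed products}\label{sec:converse}

The converse result \cite[Theorem~6.2]{aHR} is also proved there with the uniqueness theorem. It is due to Exel for unital algebras \cite[Theorem~4.7]{E}, and related results are in \cite{K}. For completeness we record that it too is a comparison of universal properties. The rank-one formula below is \cite[Lemma~6.3]{aHR}.

Let $\beta$ be an injective extendible endomorphism of $C$ with range $pCp$, where $p=\overline\beta(1)$, and define $K(c)=\beta^{-1}(pcp)$. The isomorphism $\beta^{-1}:pCp\to C$ extends to multipliers, so the same formula extends $K$ to a unital positive map $\overline K$ on $M(C)$ with $K(\beta(c)t)=c\overline K(t)$. Thus $(C,\beta,K)$ is an Exel system.

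\begin{thm}
Let $V$ be the isometry of Theorem~\ref{thm:main} for $\OO(K_\beta,M_K)=C\rtimes_{\beta,K}\N$. Then $(k_C,V)$ is Stacey covariant for $(C,\beta)$, and $k_C\times V:C\times_\beta\N\to C\rtimes_{\beta,K}\N$ is an isomorphism.
\end{thm}

\begin{proof}
For $x\in C$ we have $K((1-p)x^*x(1-p))=0$, so $q(xp)=q(x)$. Hence
\[
\Theta_{q(b),q(c)}\,q(d)=q(bpc^*dp)=\phi(bpc^*)q(d).
\]
If $\{e_\lambda\}$ is an approximate identity for $C$, then $\beta(e_\lambda)\to p$ strictly, so the elements $bpc^*$ span a dense subspace of $\overline{C\beta(C)C}$. This ideal is therefore $K_\beta$, and a representation $(\psi,\pi)$ of $M_K$ is coisometric on $K_\beta$ exactly when
\begin{equation}\label{eq:cois}
\psi(q(b))\psi(q(c))^*=\pi(bpc^*)\quad\text{for all $b,c\in C$.}
\end{equation}
Applying this to $(k_M,k_C)$ at $\beta(b)$ and $\beta(c)$, and using \eqref{eq:V}, gives $Vk_C(bc^*)V^*=k_C(\beta(bc^*))$. So $(k_C,V)$ is Stacey covariant.

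Now let $(\pi,W)$ be any Stacey-covariant pair. Taking strict limits in $W\pi(e_\lambda)W^*=\pi(\beta(e_\lambda))$ gives $WW^*=\overline\pi(p)$, and so by \eqref{eq:cov}
\[
W^*\pi(c)W=W^*\pi(pcp)W=\pi(K(c)).
\]
Together with \eqref{eq:cov}, this shows that $\psi(q(c))=\pi(c)W$ extends to a well-defined representation $(\psi,\pi)$ of $M_K$. It satisfies \eqref{eq:cois} because $WW^*=\overline\pi(p)$. The resulting homomorphism $\Pi$ of $\OO(K_\beta,M_K)$ has $\Pi\circ k_C=\pi$ and $\pi(c)\overline\Pi(V)=\pi(c)W$, so it carries $(k_C,V)$ to $(\pi,W)$. It is unique because $k_C(C)\cup k_C(C)V$ is a generating set. Thus $(k_C,V)$ is universal.
\end{proof}

\end{document}
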